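\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{propn}{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ini}{in}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\gt}{\widetilde{\g}}
\newcommand{\hti}{\widetilde{\h}}
\newcommand{\nt}{\widetilde{\n}}
\newcommand{\hr}{\widetilde{\h}_{\R}}
\newcommand{\at}{\tilde{\alpha}}
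\newcommand{\Lt}{\tilde{\Lambda}}
\newcommand{\rhot}{\tilde{\rho}}
\newcommand{\mut}{\tilde{\mu}}
\newcommand{\Rt}{\tilde{R}}
\newcommand{\Wt}{\widetilde{\mathcal W}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\Yb}{\overline{Y}}
\newcommand{\res}{{\downarrow}^{\gt}_{\g}}

\begin{document}
\title[Tensor factorization for all highest weights]
{Tensor factorization for Kac-Moody algebras: the full range of highest weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Walia proved that the representations $V(2\mut+\rhot)$ of a symmetrizable Kac-Moody algebra acquire Spin representations as tensor factors on restriction to a Kac-Moody subalgebra. We find all highest weights for which this happens on every proper Kac-Moody subalgebra.

In indefinite type no condition on the weight is needed. Every nontrivial irreducible integrable highest weight representation has a tensor algebra, and infinitely many Spin representations, as tensor factors, and these factors do not depend on the highest weight. In finite and affine type Walia's weights are the only ones. For simply-laced finite type of rank at least three they remain the only ones when arbitrary tensor factors are allowed.
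\end{abstract}
\maketitle

\section*{Introduction}
An irreducible integrable highest weight representation of an indecomposable symmetrizable Kac-Moody algebra $\gt$ is never a nontrivial tensor product \cite{VV}, but its restriction to a subalgebra $\g$ can be. Fourier and Littelmann \cite{FL} studied this for affine $\gt$ and its underlying finite-dimensional algebra. Walia \cite{W}, building on work of Kostant, Kac--Peterson and Panyushev \cite{P}, found a family of representations which factor on a general Kac-Moody subalgebra. We use the following notation.
\begin{itemize}
\item $\at_j$, $\Lt_j$: the simple roots and fundamental weights of $\gt$.
\item $\rhot$, $\rho$: the sums of the fundamental weights of $\gt$ and of $\g$.
\item $\Wt$, $\Rt^+$, $m_\beta$: the Weyl group, positive roots and root multiplicities of $\gt$.
\item $V(\lambda)$: the irreducible representation with dominant integral highest weight $\lambda$.
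\item $T(M)$: the tensor algebra of a representation $M$.
\end{itemize}
Suppose that $\gt=\g\oplus\p_1\oplus\p_2\oplus\cdots$ is a decomposition into orthogonal $\g$-representations and that $V(\mut)\res\cong\bigoplus_iV(\mu_i)$. Walia's theorem \cite[Theorems 1 and 2]{W} says that
\begin{equation}\label{walia}
V(2\mut+\rhot)\res\;\cong\;\Bigl(\bigoplus_iV(2\mu_i+\rho)\Bigr)\otimes\Spin_0(\p_1)\otimes\Spin_0(\p_2)\otimes\cdots .
\end{equation}
The highest weight here is odd on every simple coroot. We show that in indefinite type a factorization of the same shape holds for \emph{every} nontrivial highest weight, and that in the other types the parity condition is necessary.

The motivation comes from characters. Adjoin to $\g$ one imaginary simple root $\beta$, and let $M=V(-\beta)$. The character formula of Borcherds \cite{B} shows that an irreducible representation $L(\nu)$ of the enlarged algebra, with $(\nu|\beta)>0$, satisfies
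\begin{equation}\label{borch}
\Char L(\nu)=\frac{\Char V(\nu)}{1-\Char M}.
\end{equation}
So $L(\nu)\cong T(M)\otimes V(\nu)$. This observation is due to Gebert and Teschner \cite{GT} and to Jurisich, Lepowsky and Wilson \cite{JLW}. Our task is to show that such an enlargement can always be made \emph{inside} $\gt$.

This is not formal. The complement of $\g$ in $\gt$ can contain representations with neither a highest nor a lowest weight, as Penta \cite{Pe} found in an example. Moreover, a highest weight vector and a lowest weight vector need not bracket into $\g$. We overcome both obstacles by proving that $\g$ grows exponentially more slowly than $\gt$. Free subalgebras attached to imaginary roots, which we also use, appear in \cite{J} and \cite{M}.

The factorization theorems are stated in \S\ref{MR}. The construction of $M$ is described in \S\ref{Con}, and all proofs are given in \S\ref{Proofs}.

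\section{Main results}\label{MR}
\subsection{Background for Kac-Moody subalgebras}
Let $\gt=\nt_-\oplus\hti\oplus\nt_+$ be an indecomposable symmetrizable Kac-Moody algebra. Fix a standard invariant form $(\cdot|\cdot)$, defined over $\mathbb Q$, and use it to identify $\hti$ with $\hti^*$. Fix a rational $d\in\hti$ with $\at_j(d)\in\Z_{>0}$ for all $j$. We take highest weights to be real, which costs only a twist by a one-dimensional representation.

\begin{defn}{\bf(Kac-Moody subalgebra)} This is a subalgebra $\g=\n_-\oplus\h\oplus\n_+$ such that:
\begin{itemize}
\item $d\in\h\subset\hti$ and $\n_\pm\subset\nt_\pm$.
\item $\n_\pm$ are the nilpotent parts of the Kac-Moody algebra of a symmetrizable generalized Cartan matrix $A=(a_{ij})_{i,j\in I}$, with $I$ finite. The Chevalley generators $e_i,f_i$ have $\h$-weights $\pm\alpha_i$, and $[e_i,f_j]=\delta_{ij}h_i$ with $h_i\in\h$ and $\alpha_j(h_i)=a_{ij}$.
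\item Every $V(\lambda)\res$ is integrable.
\end{itemize}
It is \emph{proper} if $\n_+\ne\nt_+$.
\end{defn}

These are the $d$-embeddings of \cite{W}, except that the $\alpha_i$ may be linearly dependent. The last condition is implicit in \cite{W}, where restricted representations are identified by their Weyl--Kac characters. An integrable $\g$-representation on which $d$ is bounded above, with finite-dimensional eigenspaces, is a direct sum of irreducible highest weight representations \cite[Theorem 10.7]{K}. It is therefore determined by its character.

Enlarging $\h$ only strengthens a factorization. So we assume that $\h$ is the whole normalizer in $\hti$ of the lines $\C e_i$ and $\C f_i$. Then $\h$ is rational and contains the center of $\gt$. Integrability of the $V(\Lt_j)$ shows that $h_i$ is a nonzero sum of simple coroots of $\gt$. We have
\begin{equation}\label{hi}
(h_i|h)=(e_i|f_i)\,\alpha_i(h)\quad(h\in\h),\qquad (e_i|f_i)>0,
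\end{equation}
where the inequality follows by taking $h=d$.

Let $\p\subset\g^\perp$ be a subrepresentation on which the form is nondegenerate. The reduced Spin representation $\Spin_0(\p)$ of \cite{W} has a character of the form
\[
e^\Lambda\prod_{\beta(d)>0}(1+e^{-\beta})^{\dim\p_\beta}.
\]
If $\p$ is the sum of subrepresentations $M\subset\nt_-$ and $M^+\subset\nt_+$, then $\Spin_0(\p)=\wedge^\bullet M$. We say that $V(\lambda)$ \emph{has a Spin factor on $\g$} if $V(\lambda)\res\cong B\otimes\Spin_0(\p)$ for some $\g$-representation $B$ and some such $\p\not\subset\hti$.

\subsection{Factorization Theorems}
\begin{thm}\label{t1}
Let $\gt$ be of indefinite type and let $\g$ be any proper Kac-Moody subalgebra. There is a $\g$-subrepresentation $M\subset\nt_-$ with $\dim M\ge2$, and there are infinitely many mutually orthogonal, nondegenerate subrepresentations $\p_1,\p_2,\ldots$ of $\g^\perp$, none contained in $\hti$, with the following property. For every $\lambda$ with $\dim V(\lambda)>1$,
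\begin{align*}
V(\lambda)\res&\;\cong\;T(M)\otimes\bigl(V(\lambda)/MV(\lambda)\bigr)\\
&\;\cong\;B_\lambda\otimes\Spin_0(\p_1)\otimes\Spin_0(\p_2)\otimes\cdots
\end{align*}
for some $\g$-representation $B_\lambda$.
\end{thm}

Unlike \eqref{walia}, this does not assume that $\gt=\g\oplus\g^\perp$. The next theorem gives the exact range of the phenomenon in all types.

\begin{thm}\label{t2}
Suppose that $\dim V(\lambda)>1$. Then $V(\lambda)$ has a Spin factor on every proper Kac-Moody subalgebra if and only if $\gt$ is of indefinite type or $\lambda=2\mut+\rhot$ with $\mut$ dominant integral.
\end{thm}

\begin{remark}
The $\p_j$ of Theorem \ref{t1} do not exhaust $\g^\perp$ in general, and this cannot be avoided. For $\g=\hti$, the parity argument of \S\ref{pf2} shows that $\Spin_0(\g^\perp)$ is a factor only if $\lambda=2\mut+\rhot$.
\end{remark}

\subsection{A special case for finite-dimensional Lie algebras}
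In simply-laced finite type the obstruction applies to all tensor factors, and one subalgebra detects it.

\begin{thm}\label{t3}
Let $\gt$ be of type $A_\ell$, $D_\ell$ or $E_\ell$ with $\ell\ge3$. Let $p$ be an end node such that $\Lt_p$ is not proportional to a root (there is one in every case). Let $\lv$ be the Levi subalgebra obtained by deleting $p$. Then $V(\lambda){\downarrow}^{\gt}_{\lv}$ is a tensor product of two representations of dimension greater than one if and only if $\lambda=2\mut+\rhot$ with $\mut$ dominant integral.
\end{thm}

Neither hypothesis on $\gt$ can be dropped. The spin representation of $\mathfrak{so}_{2n+1}$ factors on $\C\oplus\mathfrak{so}_{2n-1}$, and the representation $V(2\rhot)$ of $\sll_3$ factors on $\mathfrak{gl}_2$. We do not classify arbitrary factorizations in the remaining finite and affine types.

\section{General construction of the tensor factor}\label{Con}
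In this section and in \S\S\ref{pfL}--\ref{pf1}, $\gt$ is of indefinite type.

\subsection{The region of convergence}
Let $\hr$ be the real form of $\hti$ and let $\cc\subset\hr$ be the real part of the center. Let $Q$ be the root lattice, $\ell$ its rank and $Q_\R$ its real span. Let $\Ch$ be the open fundamental chamber, $X$ the Tits cone and $X^\circ$ the interior of $X$. Put
\begin{align*}
Z&=\{\eta\in Q_\R:\ \eta(t)\ge0\text{ for all }t\in X\},\\
Z_0&=\{\eta\in\textstyle\sum_j\R_{\ge0}\at_j:\ (\eta|\at_j)\le0\text{ for all }j\},
\end{align*}
and let $Z^\circ$ be the interior of $Z$ in $Q_\R$. We use the following standard consequences of \cite[\S3.12 and Chapters 4, 5]{K}.
\begin{enumerate}
\item[(C1)] $X^\circ$ consists of the points of $X$ with finite stabilizer. Equivalently, $t\in X^\circ$ if and only if $\beta(t)\le0$ for only finitely many $\beta\in\Rt^+$. In that case $\beta(t)\ge c\beta(d)$ for all $\beta\in Z$ and almost all $\beta\in\Rt^+$, with $c>0$ locally uniform in $t$.
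\item[(C2)] $Z$ contains $Z_0$ and the positive imaginary roots. The cone $Z_0$ has nonempty interior, and each point of $Z\cap Q$ is conjugate into $Z_0$. Hence $(\eta|\eta')\le0$ on $Z$.
\item[(C3)] If $\eta\in Z^\circ$, then $(\eta|\eta)<0$, and $\eta$ dominates a norm of $\hr/\cc$ on $X$. In particular $(\nu|\eta)>0$ for every weight $\nu$ of a nontrivial $V(\lambda)$.
\end{enumerate}
Let $z\mapsto z^*$ be the antilinear anti-involution of $\gt$ which fixes $\hr$ and exchanges the Chevalley generators. The Hermitian form $\langle z,z'\rangle=(z|z'^*)$ is positive definite on $\nt_-$ \cite[Theorem 11.7]{K}, and $\ad z^*$ is adjoint to $\ad z$. Define
\[
\Psi=\sum_{\beta\in\Rt^+}m_\beta e^{-\beta},\qquad Y=\{t\in\hr:\Psi(t)<\infty\}.
\]
The set $Y$ is the region of convergence of $\Char V(\rhot)=e^{\rhot}\prod(1+e^{-\beta})^{m_\beta}$; compare \cite[\S\S10.6, 11.10]{K}. So $Y$ is convex and $\Wt$-invariant, and $Y\cap\h$ is invariant under the simple reflections $s_i$ of $\g$. It contains the large multiples of $d$, and $\Yb+\Ch\subset Y\subset X^\circ$.

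\begin{propn}\label{p1}
We have $\Yb\subset X^\circ$. There is a holomorphic function $G$ on $X^\circ+i\hr$ such that $\Psi+\log G$ extends holomorphically to a neighborhood of $\Yb+i\hr$. At each $t\in\partial Y$ we have $G(t)=0$, and $dG_t$ is a positive multiple of some $v_t\in Z$ with $v_t(d)=1$. Thus $\partial Y$ is smooth, and $v_t$ is, up to scale, the only linear form whose minimum on $\Yb$ is attained at $t$.
\end{propn}

\begin{propn}\label{p2}
For $t\in\partial Y$ there are roots $\beta_n$ such that $\beta_n(d)\to\infty$, $\beta_n/\beta_n(d)\to v_t$, and
\[
m_{\beta_n+\gamma}/m_{\beta_n}\longrightarrow e^{\gamma(t)}\qquad\text{for every }\gamma\in Q.
\]
\end{propn}

\subsection{Growth of a subalgebra}
We first pass to a convenient subalgebra.

\begin{lemma}\label{l1}
The algebra $\gt$ is an integrable representation of every Kac-Moody subalgebra. Every proper Kac-Moody subalgebra lies in a proper one, with $I\neq\emptyset$, which satisfies:
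\begin{enumerate}
\item[(R1)] every element of $Q_\R$ agrees on $\h$ with an element of $\h\cap Q_\R$;
\item[(R2)] there is $h_0\in\h\cap Z^\circ$ with $(h_0|h_i)<0$ for all $i\in I$.
\end{enumerate}
\end{lemma}

Let $U_\gamma$ be the component of $U(\n_+)$ of multidegree $\gamma$ in the $e_i$.

\begin{propn}\label{p3}
Let $\g$ be proper, and let $t\in\partial Y\cap\h$ satisfy $\alpha_i(t)>0$ for all $i$. Then $\sum_\gamma\dim U_\gamma\,e^{-s\gamma(t)}$ converges for some $s<1$.
\end{propn}

\subsection{Adjoining an imaginary simple root}
\begin{propn}\label{p4}
Let $\g$ be proper and satisfy {\rm(R1)} and {\rm(R2)}. There are $x\in\nt_-$ and $y\in\nt_+$, of $\h$-weights $-\beta$ and $\beta$, such that for all $i$
\[
[e_i,x]=[f_i,y]=0,\qquad(x|y)=1,\qquad[y,x]\in\h\cap Z^\circ,\qquad\beta(h_i)<0 .
\]
\end{propn}

\begin{propn}\label{p5}
For such $x$ and $y$, put $M=U(\g)x$. If $\dim V(\lambda)>1$, then the action map $M\otimes V(\lambda)\to V(\lambda)$ is injective.
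\end{propn}

\section{Proofs}\label{Proofs}
\subsection{Proof of Lemma \ref{l1}}\label{pfL}
Let $J\subset I$ be of finite type. Average a large multiple of $d$ over the Weyl group of $J$. This gives a point of $Y\subset X^\circ$ which commutes with $e_i,f_i$ for $i\in J$. Its centralizer is a finite-dimensional Levi subalgebra. Taking $J=\{i\}$, we see that $e_i$ and $f_i$ are sums of real root vectors and act locally nilpotently on $\gt$.

The zero weight space of $\h$ is $\hti$. By $\sll_2$-theory, $\ad e_i$ maps it onto the $\alpha_i$-weight space. So the roots occurring in $e_i$ are exactly those which restrict to $\alpha_i$, and their negatives are the roots occurring in $f_i$. Hence the algebra $\g_1$ generated by $\g$ and $\hti$ is generated by $\hti$ and finitely many pairs of opposite real root spaces.

By \cite[Theorems 1 and 2]{HKV}, a subalgebra generated by such pairs is of Kac-Moody type, with simple roots a set of positive real roots no two of which differ by a root. Finitely many of these generate $\g_1$ over $\hti$. So $\g_1$ is a Kac-Moody subalgebra. If $\g_1$ is proper, replace $\g$ by $\g_1$, adding one simple root if it has none. Then (R1) is trivial, and any interior point of $Z_0$ satisfies (R2).

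Now suppose that $\g_1=\gt$. If $\theta\in\h$ is orthogonal to $\h\cap Q_\R$, then it is orthogonal to every $h_i$. By \eqref{hi} it commutes with $\g$, so it is central in $\gt$. This gives (R1).

By the first paragraph $A$ is not of finite type. Let $I_\infty$ be the union of its components which are not of finite type. Choose $h=\sum_{i\in I_\infty}c_ih_i$, with positive integers $c_i$, such that $\alpha_i(h)\le0$ for all $i$, strictly on the indefinite components. If $\nu$ is a weight of the $\g$-representation $V(\mu)$, then $\nu(h)\ge\mu(h)\ge0$. If moreover $\nu(h)=0$, then $e_i$ and $f_i$ act as zero on $V(\mu)$ for $i\in I_\infty$. Applying the inequality to the weights $w\Lt_j$ gives $h\in Z$. So $h=wh'$ with $0\ne h'\in Z_0$.

Suppose that $h'$ does not have full support. Take $j$ outside the support and adjacent to it. Then $(\Lt_j|h')=0$ and $(\at_j|h')<0$, so the kernel of $h$ on $V(\Lt_j)$ is a line. This line is killed by $e_i,f_i$ for $i\in I_\infty$. It is preserved by the other generators and by $\hti$, since they commute with $h$. This contradicts $\g_1=\gt$.

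So $h'$ has full support. By \cite[Theorem 4.3]{K}, the set $J_0=\{j:(\at_j|h')=0\}$ is then of finite type. Every point of $Q_\R$ near $h'$ is conjugate into $Z_0$ under the finite Weyl group of $J_0$, so $h\in Z^\circ$. The centralizer of $h$ is finite-dimensional, so $A$ has no affine component. To obtain $h_0$, subtract from $h$ a small multiple of the sum of the positive coroots of the finite components. \qed

\subsection{Proof of Propositions \ref{p1}--\ref{p3}}
\subsubsection{Proof of Proposition \ref{p1}}
\emph{Step 1: $\Yb\subset X^\circ$.} Choose a root $\beta\in Z_0$ with all $-(\beta|\at_j)$ large. For $w\ne1$ the vector $w\beta-\beta$ is a nonzero sum of simple roots. Its square length $-2(\beta|w\beta-\beta)$ exceeds that of every root. So nonzero vectors $x_w\in\gt_{w\beta}$ satisfy $[x_w,x_{w'}^*]=0$ for $w\ne w'$.

After scaling, the $x_w$ and $x_w^*$ satisfy the Chevalley relations for the matrix with entries $(w\beta|w'\beta)<0$. Hence any finitely many $x_w$ generate a free Lie algebra \cite[\S5.2]{J}. The character of its enveloping algebra converges on $Y$. Therefore $\sum_we^{-w\beta(t)}\le1$ on $Y$, and hence on $\Yb$. For $t\in\Yb$ it follows that $t$ has finite stabilizer and that $\beta(wt)$ attains a minimum. At the minimum $wt$ is dominant.

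\emph{Step 2: the function $G$.} The series $D=\sum_w\operatorname{sign}(w)e^{w\rhot}$ is holomorphic on $X^\circ+i\hr$ \cite[\S10.6]{K}. By (C1), so is the product $e^{\rhot}\prod(1-e^{-\alpha})$ over the positive real roots. The product has simple zeros along the hyperplanes $\alpha\in2\pi i\Z$, where $D$ vanishes by skew-symmetry. So the quotient $G$ of $D$ by this product is holomorphic and $\Wt$-invariant. On $Y+i\hr$ the denominator identity gives
\[
-\log G=\sum_{\beta\text{ imaginary}}\ \sum_{k\ge1}m_\beta e^{-k\beta}/k .
\]
By (C1), the terms with $k\ge2$ converge near $\Yb$, and so do the real root terms of $\Psi$. Thus $\Psi+\log G$ extends.

For $t\in\partial Y$, the series $\Psi(t+sd)$ is a power series in $e^{-s}$ with nonnegative coefficients and radius of convergence $1$. By Pringsheim's theorem it is singular at $s=0$. So $G(t)=0$ and $\Psi(t)=\infty$.

\begin{lemma}\label{l2}
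Let $t\in\partial Y$ and let $\gt[a]$ be the $a$-eigenspace of $\ad t$. Call an eigenvector $z$ \emph{small} if $\sum_{a>0}e^{-a}\rank(\ad z|_{\gt[a]})<\infty$.
\begin{enumerate}
\item Small vectors are central.
\item Fix $j$. If $\Sigma\subset Q$ contains at least one of $\beta$ and $\beta+\at_j$ for every $\beta\in Q$, then $\sum_{\beta\in\Sigma\cap\Rt^+}m_\beta e^{-\beta(t)}=\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\ad[z',z]=[\ad z',\ad z]$, the small vectors span an ideal. If it is not central, it contains $[\gt,\gt]$ \cite[Proposition 1.7]{K}. Then all Chevalley generators $\tilde e_j$ of $\gt$ are small. As $\nt_+\subset\sum_j[\tilde e_j,\gt]$, we get $\Psi(t)<\infty$, which is false. For (2), the rank of $\ad\tilde e_j$ on $\gt_\beta$ is at most $\min(m_\beta,m_{\beta+\at_j})$. So convergence of the sum would make $\tilde e_j$ small.
\end{proof}

\emph{Step 3: $\partial Y$ contains no segment with direction outside $\cc$.} Suppose that $[t-\eta,t+\eta]\subset\partial Y$. By analyticity we may pass to a subsegment along which $G$ vanishes to constant order in the direction $d$. Then
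\[
\Psi(t+\eta+sd)+\Psi(t-\eta+sd)-2\Psi(t+sd)
\]
is bounded as $s\downarrow0$. Hence $\sum m_\beta e^{-\beta(t)}(\cosh\beta(\eta)-1)<\infty$. By Lemma \ref{l2}(2), $\at_j(\eta)=0$ for all $j$.

\emph{Step 4: the tangent cone.} We may assume that $t\in\partial Y$ is dominant. Let $P$ be the lowest homogeneous term of $G$ at $t$, of degree $k\ge1$. Since $e^{-\Psi}$ increases in all directions of $\Ch$, we have $P>0$ on $\Ch$. Consider the measures
\[
\mu_s=s\sum_{\beta\in\Rt^+}\beta(d)\,m_\beta e^{-\beta(t)}\,\delta_{s\beta}.
\]
The Laplace transform of $\mu_s$ at $h\in\Ch$ is $-s\,\partial_d\Psi(t+sh)$. As $s\downarrow0$ it tends to $\partial_dP(h)/P(h)$. By the continuity theorem for Laplace transforms, $\mu_s$ tends vaguely to a measure $\mu$ with this transform. The real roots contribute $O(s)$, so $\mu$ is supported on $Z$.

The transform of $\mu$ is homogeneous of degree $-1$. So $\mu$ is the image of $dr\otimes\sigma$ under $(r,v)\mapsto rv$, for a finite measure $\sigma$ on $\{v\in Z:v(d)=1\}$. For $\eta\in\hr$ and large $z$ this gives
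\[
\int\frac{\sigma(dv)}{z+v(\eta)}=\frac{\partial_dP}{P}(zd+\eta)=\sum_{j=1}^k\frac1{z-z_j(\eta)},
\]
where the $z_j(\eta)$ are the zeros of $P(zd+\eta)$. Thus the image of $\sigma$ under every map $v\mapsto v(\eta)$ is a sum of $k$ unit masses. It follows that $\sigma=\sum_{j=1}^k\delta_{v_j}$ and $P=P(d)\,v_1\cdots v_k$.

We record an immediate observation.
\begin{enumerate}
\item[$(*)$] If $v(d)=1$ and $v(t')<v(t)$ for some $t'\in Y$, then $m_\beta e^{-\beta(t)}$ decays exponentially in $\beta(d)$ on an open cone around $v$.
\end{enumerate}
So each $v_j$ attains its minimum on $\Yb$ at $t$. The ray $t+\R_{\ge0}\Lt_l$ lies in $\Yb$, so Step 3 gives $v_j(\Lt_l)>0$ for every $l$. That is, $v_j$ has full support. Comparing $t$ with its reflections gives $(v_j|\at_l)\le0$ whenever $\at_l(t)>0$.

\emph{Step 5: $k=1$.} Let $\square$ be the Laplacian of the invariant form. Then $\square D=(\rhot|\rhot)D$, the equation behind Peterson's recursion for root multiplicities. So the lowest term of $D$ at $t$ is harmonic. That term is a multiple of $\pi P$, where $\pi$ is the product of the positive roots $\alpha$ with $\alpha(t)=0$. Since $\square\pi=0$, evaluating $\square(\pi P)/(\pi P)$ at $d$ gives
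\[
\sum_{j\ne l}(v_j|v_l)+2\sum_\alpha\frac1{\alpha(d)}\sum_j(\alpha|v_j)=0 .
\]
Each $(v_j|v_l)$ is nonpositive by (C2). The reflection $s_\alpha$ preserves $P$, so it permutes the rays of the $v_j$. If $s_\alpha v_j=(1-a)v_l$, then $a=v_j(\alpha^\vee)\alpha(d)<1$ and
\[
(\alpha|v_j)+(\alpha|v_l)=-\frac{a}{1-a}(\alpha|v_j)\le0,
\]
with equality only if $(\alpha|v_j)=0$. Hence all the terms in the displayed sum vanish, and every $v_j$ lies in $Z_0$.

If $k\ge2$, then $(v_1|v_2)=0$. As $v_2$ has full support, $(v_1|\at_l)=0$ for all $l$. This would make $\gt$ affine. So $k=1$, and near $t$ the set $Y$ is $\{G>0\}$. \qed

\subsubsection{Proof of Proposition \ref{p2}}
Suppose that $G(t+i\theta)=0$. Then $|G(t+sd+i\theta)|\le C\,G(t+sd)$ for small $s>0$, because the zero at $t$ is simple. Taking logarithms gives $\sum m_\beta e^{-\beta(t)}(1-\cos\beta(\theta))<\infty$. By Lemma \ref{l2}(2), $e^{i\theta}$ is the identity of the torus dual to $Q$.

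Define $a_s(\beta)=\beta(d)^\ell m_\beta e^{-\beta(t+sd)}$ for $\beta\in\Rt^+$, and extend it by zero to $Q$. Its Fourier transform is $\pm\partial_d^\ell\Psi(t+sd+i\theta)$. By the last paragraph, this stays bounded as $s\downarrow0$ outside any neighborhood of the identity. By the Cauchy--Schwarz inequality,
\[
s^{-\ell}\asymp\sum_\beta a_{2s}(\beta)\le C\,s^{-\ell/2}\|a_s\|_2 ,
\]
so $\|a_s\|_2\to\infty$. Plancherel's theorem now gives
\[
\|a_s(\cdot+\gamma)-a_s\|_2=o(\|a_s\|_2)\qquad(\gamma\in Q).
\]
By $(*)$, which holds at any boundary point, and compactness, $a_s$ has bounded norm outside any open cone around $v_t$. It also has bounded norm on any finite set. So, given finitely many $\gamma$ and taking $s$ small, we find $\beta$ in the cone, with $\beta(d)$ as large as we wish, at which all the ratios $a_s(\beta+\gamma)/a_s(\beta)$ are close to $1$. A diagonal sequence of such $\beta$ has the required properties. \qed

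\subsubsection{Proof of Proposition \ref{p3}}
Put $\g[a]=\g\cap\gt[a]$, so that $\n_+=\bigoplus_{a>0}\g[a]$. Put
\[
\psi(s)=\sum_{a>0}\dim\g[a]\,e^{-sa},\qquad D_\g(s)=\prod_{a>0}(1-e^{-sa})^{\dim\g[a]}.
\]
Both converge for $s>1$, and $\psi+\log D_\g$ is holomorphic near $s=1$. The denominator identity of $\g$ continues $D_\g$ holomorphically to $\operatorname{Re}s>0$. The series in the proposition is $1/D_\g(s)$. So it suffices to show that $\psi$ has abscissa of convergence less than $1$.

Suppose not. By Landau's theorem $D_\g(1)=0$, so $\psi(s)\ge-\log(s-1)-O(1)$ as $s\downarrow1$. On the other hand $v_t(t)>0$, and Proposition \ref{p1} gives
\[
\sum_{a>0}\dim\gt[a]\,e^{-sa}=-\log(s-1)+O(1).
\]
Hence $\sum_{a>0}p_ae^{-a}<\infty$, where
\[
p_a=\dim\gt[a]-\dim\g[a]=\dim(\g^\perp\cap\gt[a]).
\]
As $\g$ is proper, there is a noncentral $z\in\g^\perp\cap\gt[b]$ for some $b$. Since $[z,\g]\subset\g^\perp$, the rank of $\ad z$ on $\gt[a]$ is at most $p_a+p_{a+b}$. So $z$ is small, contrary to Lemma \ref{l2}(1). \qed

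\subsection{Proof of Propositions \ref{p4}--\ref{p5}}
\subsubsection{Proof of Proposition \ref{p4}}
\emph{Step 1: the choice of $t$.} Normalize $h_0$ so that $(h_0|d)=1$. By (C3), the form $(h_0|\cdot)$ attains a minimum on $\Yb\cap\h$, at some $t\in\partial Y$. By Proposition \ref{p1}, $v_t$ and $h_0$ agree on $\h$.

The inequality $(h_0|s_it)\ge(h_0|t)$ gives $\alpha_i(t)\ge0$. If $\alpha_i(t)=0$, then $s_i$ would preserve the unique supporting half-space of $\Yb\cap\h$ at $t$. This would force $(h_0|h_i)=0$. So $\alpha_i(t)>0$ for all $i$, and Proposition \ref{p3} applies.

\emph{Step 2: estimates.} Let $(\beta_n)$ be any sequence with the limiting properties in Proposition \ref{p2}. Write $N=\beta_n(d)$ and $m=m_{\beta_n}$. A \emph{window} is a space $\bigoplus_{\gamma\in\Gamma}\gt_{-\beta_n+\gamma}$, where $\Gamma\subset Q$ is finite and independent of $n$. We write the adjoint action as multiplication.

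Say that an assertion involving a constant $L$ holds \emph{almost everywhere} if, given a window and $\delta>0$, one can choose $L$ so that for all large $n$ it holds on a subspace of codimension at most $\delta m$. Finitely many such assertions can be imposed at once, on a vector and on its images under fixed elements of $U(\gt)$. No constant below depends on the sequence $(\beta_n)$; only the meaning of ``large $n$'' does.

The image $\g'$ of $\g$ under $z\mapsto z^*$ is a Kac-Moody subalgebra with the same $\h$, $\alpha_i$ and $h_i$. Its nilpotent parts are $\n'_\pm=(\n_\mp)^*$. Let $U_L$ and $U'_L$ be the components of height $L$ in $U(\n_+)$ and $U(\n'_+)$. We claim that the following hold almost everywhere.
\begin{enumerate}
\item[(a)] $U_Lz=0$ and $U'_Lz=0$.
\item[(b)] $\|Ez\|$ and $\|E^*z\|$ are at most $L\sqrt N\|z\|$, for any fixed $\h$-weight vector $E$ in $\n_+$ or $\n'_+$.
\end{enumerate}

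If $\hgt\gamma=L$, then $U_\gamma$ shifts $\hti$-weights by $O(L^\ell)$ different amounts, each of which takes the value $\gamma(t)$ at $t$. So for large $n$ the equation $U_Lz=0$ imposes at most
\[
C\,m\,L^\ell\sum_{\hgt\gamma=L}\dim U_\gamma\,e^{-\gamma(t)}
\]
linear conditions. The coefficient of $m$ tends to zero as $L\to\infty$, by Proposition \ref{p3}. The same count applies to $U'_L$. This proves (a).

For (b), note that $[E,E^*]\in\hti$. So on any window
\[
\|E^*z\|^2=\|Ez\|^2+O(N)\|z\|^2 .
\]
By (a) we may assume that $E^kz=0$ for a fixed $k$, and we use induction on $k$. For $w=Ez$ the inductive hypothesis gives $\|E^*w\|\le C\sqrt N\|w\|$. Then $\|w\|^2=\langle E^*w,z\rangle$ gives $\|w\|\le C\sqrt N\|z\|$. The bound on $E^*z$ follows from the last display.

\emph{Step 3: one pair.} We find a finite set $\Gamma\subset Q$ and a constant $C$ such that, for all large $n$, there are $\h$-weight vectors $x\in\bigoplus_{\gamma\in\Gamma}\gt_{-\beta_n+\gamma}$ and $y\in\bigoplus_{\gamma\in\Gamma}\gt_{\beta_n-\gamma}$ with
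\begin{equation}\label{pair}
[e_i,x]=[f_i,y]=0,\qquad(x|y)=1,\qquad\bigl|[y,x]-\beta_n\bigr|\le C .
\end{equation}
Here $|\cdot|$ is any fixed norm on $\hti$.

By (a), some $U_L$ kills a subspace of $\gt_{-\beta_n}$ of dimension at least $m/2$. Filter this subspace by the kernels of $U_1,\dots,U_L$. The monomials of length $k-1$ in the $e_i$ embed the $k$-th quotient in a direct sum of spaces killed by $\n_+$. So there is $\epsilon>0$ such that one of finitely many windows contains a space $S$, killed by $\n_+$ and of a single $\h$-weight $\nu$, with $\dim S\ge\epsilon m$.

Choose $K$ so that $U'_K$ kills a subspace of $S$ of dimension at least $\epsilon m/2$. A vector $x$ in this subspace generates a direct sum of integrable highest weight $\g'$-representations. Its components lie at depths $\gamma$ below the highest weights, with $\hgt\gamma<K$.

Let $\Omega=\sum_aF_aE_a$, summed over dual bases of $\n'_-$ and $\n'_+$ in heights less than $K$. We use here the standard form of the Kac-Moody algebra of $A$. By the formula for the Casimir operator, $\Omega$ acts on a component of depth $\gamma$ by
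\[
c_\gamma=(\nu+\rho|\gamma)+\tfrac12(\gamma|\gamma).
\]
Since $\nu(h_i)/N\to-(h_0|h_i)>0$, we have $c_\gamma\asymp N$ for $\gamma\ne0$. Apply the truncated extremal projector:
\[
x'=\prod_{0<\hgt\gamma<K}(1-\Omega/c_\gamma)\,x .
\]
Then $\n'_+x'=0$. Each $F_a$ is the adjoint of an element of $\n_+$, which kills $x$. Hence $\langle x,x'\rangle=\|x\|^2$.

By (b), $\Omega/N$ and its powers are bounded almost everywhere. So we can choose $x$ with $\|x\|=1$ and $\|x'\|$ bounded. Put $y=x'^*$. Then $[f_i,y]=0$ and $(x|y)=1$. In terms of root components,
\[
[y,x]=\sum_\beta\langle x_{-\beta},x'_{-\beta}\rangle\,\beta .
\]
The coefficients have sum $1$, and their absolute values have sum at most $\|x'\|$. All the $\beta$ that occur are within a bounded distance of $\beta_n$. This proves \eqref{pair}.

\emph{Step 4: combining pairs.} Let $k$ be the dimension of the rational space $\{\omega\in Q_\R:\omega|_\h=0\}$. Choose $k|\Gamma|+1$ points $\omega$ of $Q$ in this space, any $k+1$ of them affinely independent. Let $R$ be a large integer. Each sequence $(\beta_n+R\omega)$ has the limiting properties in Proposition \ref{p2}. Apply Step 3 to all of them, with one large $n$.

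At most $|\Gamma|$ different $\h$-weights arise. So $k+1$ of the pairs, say $(x_j,y_j)$ for $0\le j\le k$, have the same weights $(-\beta,\beta)$. The brackets $[y_j,x_j]$ lie in the $k$-dimensional affine space
\[
\mathcal A=\{\eta\in Q\otimes\C:\ \eta|_\h=\beta\}.
\]
Take $R$ large in terms of $C$ and $\Gamma$. Then these brackets are affinely independent, by \eqref{pair}. Also, different pairs involve disjoint sets of roots. For $j\ne l$ the bracket $[y_j,x_l]$ has $d$-degree zero and no component in $\hti$, so it vanishes.

As $n\to\infty$, $\beta/N$ tends to $h_0|_\h$. Hence $\beta(h_i)<0$ for large $n$. By (R1), $\mathcal A$ contains an element $h\in\h\cap Q_\R$ with $h/N$ close to $h_0$, so $h\in Z^\circ$. Write $h=\sum a_j[y_j,x_j]$ with $\sum a_j=1$. Then $x=\sum x_j$ and $y=\sum a_jy_j$ have the required properties. \qed

\subsubsection{Proof of Proposition \ref{p5}}
Put $h=[y,x]$. Invariance of the form gives $\beta=(h|\cdot)$ on $\h$, so $\beta(h)<0$ by (C3). By Lemma \ref{l1}, $M$ is an integrable highest weight representation. So $M\cong V(-\beta)$, and the $\beta(h_i)$ are negative integers. By \eqref{hi}, the triples $(e_i,f_i,h_i)$ and $(y,x,h)$ satisfy the Chevalley relations of a symmetrizable Borcherds matrix $A'$. It is obtained from $A$ by adding the imaginary simple root $\beta$.

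Let $\mathfrak G$ be the subalgebra generated by $\g$, $x$ and $y$. Every irreducible $\mathfrak G$-subquotient of $V(\lambda)$ is an irreducible highest weight representation $L(\nu)$ for $A'$. Here $\nu(h_i)\in\Z_{\ge0}$, and $\nu(h)>0$ by (C3). Borcherds' formula \cite[\S11.13]{K} reads
\[
\Char L(\nu)=\frac{\sum_w\operatorname{sign}(w)e^{w(\nu+\rho)}}{\sum_w\operatorname{sign}(w)\bigl(e^{w\rho}-e^{w(\rho-\beta)}\bigr)},
\]
with sums over the Weyl group of $\g$. This is \eqref{borch}.

The natural map $T(M)\otimes V(\nu)\to L(\nu)$ is onto, and by \eqref{borch} it is bijective. So $M\otimes L(\nu)\to L(\nu)$ is injective. Above any given $d$-degree, $V(\lambda)$ has a finite filtration with such quotients \cite[Lemma 9.6]{K}. Injectivity for $V(\lambda)$ follows. \qed

\subsection{Proof of Theorem \ref{t1}}\label{pf1}
The conclusion passes to subalgebras. So we may assume that $\g$ is as in Lemma \ref{l1}, and take $M$ from Propositions \ref{p4} and \ref{p5}. Since $\beta(h_i)<0$, we have $\dim M\ge2$. Let $B$ be a $\g$-stable complement of $MV(\lambda)$. Then $V(\lambda)\cong B\oplus(M\otimes V(\lambda))$. By induction on the degree, the action map $T(M)\otimes B\to V(\lambda)$ is an isomorphism. This is the first factorization.

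In particular $M$ generates a free Lie algebra $\f\subset\nt_-$. Its derived algebra is free on a $\g$-subrepresentation $M'$, which is nonzero in every bracket length at least $2$. So $M'=M_1\oplus M_2\oplus\cdots$ with infinitely many irreducible summands. The Poincar\'e--Birkhoff--Witt theorem gives $T(M)\cong S(M)\otimes T(M')$. The same theorem, for the free Lie superalgebra $\mathfrak s$ on the odd space $M'$, gives $T(M')\cong\wedge^\bullet M'\otimes U([\mathfrak s,\mathfrak s])$. Thus
\[
V(\lambda)\res\cong B_\lambda\otimes\wedge^\bullet M_1\otimes\wedge^\bullet M_2\otimes\cdots,
\]
where $B_\lambda=B\otimes S(M)\otimes U([\mathfrak s,\mathfrak s])$.

It remains to identify these factors as Spin factors. Let $\f^+\subset\nt_+$ be the Lie algebra generated by $U(\g)y$. Both $\f$ and $\f^+$ are $\g$-stable and orthogonal to $\h$. Since $\h$ generates $\g$ as a $\g$-representation, both lie in $\g^\perp$.

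The negative part $\f\oplus\n_-$ of $\mathfrak G$ has the character prescribed by the denominator identity for $A'$. So it is the negative part of the Borcherds algebra of $A'$. By \cite[Theorem 2.2]{K}, the invariant form therefore pairs $\f$ perfectly with $\f^+$. Complete $\bigoplus M_j$ to a decomposition of $\f$, and let $M_j^+\subset\f^+$ be the summand dual to $M_j$. The spaces $\p_j=M_j\oplus M_j^+$ are nondegenerate and mutually orthogonal, and $\Spin_0(\p_j)=\wedge^\bullet M_j$. \qed

\subsection{Proof of Theorem \ref{t2}}\label{pf2}
By Theorem \ref{t1} we may assume that $\gt$ is of finite or affine type.

The form is nondegenerate on $\h$. Indeed, it is definite in finite type. In affine type $\h$ contains $d$ and the center, which span a hyperbolic plane with definite orthogonal complement. By \eqref{hi} the form is nondegenerate on $\g$, so $\gt=\g\oplus\g^\perp$. Now \eqref{walia} gives a Spin factor of $V(2\mut+\rhot)$. Its proof in \cite{W} is a computation with characters, which does not use independence of the $\alpha_i$.

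For the converse we use a parity argument. Suppose that $\Char V(\lambda)=(1+e^{-\alpha})\chi$, where $\chi$ has nonnegative integer coefficients and $\alpha=\pm w\at_j$. Then the total multiplicity of the weights on the line $w\lambda+\Z\alpha$ is even. This total is $\lambda(\at_j^\vee)+1$. So it suffices to find, for each $j$, a proper $\g\supset\hti$ such that every nonzero nondegenerate subrepresentation of $\g^\perp$ contains a root conjugate to $\at_j$.

In finite type, let $\g$ be spanned by $\hti$ and the root spaces whose $\at_j$-coefficient is even. This is a symmetric subalgebra. So $\g^\perp$ is irreducible, or is a sum of two dual, nonisomorphic, isotropic irreducibles. The only choice is then $\p=\g^\perp$, which contains the root $\at_j$.

In affine type, realize $\gt$ as an extended twisted loop algebra in a variable $z$ \cite[Chapters 7, 8]{K}. The orbit of $\at_j$ contains $\at_j+k\Z\delta$ for some $k\ge1$. Choose a large prime $q\equiv1\pmod 6$. Let $\g\cong\gt$ be spanned by $\hti$ and the terms whose $z$-degree is divisible by $q$. Then $\g^\perp$ is the sum of $q-1$ subrepresentations, one for each nonzero residue of the degree. Each is a shift of the adjoint loop representation, and so is irreducible. Their sets of weights are disjoint, and each meets $\at_j+k\Z\delta$. \qed

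\subsection{Proof of Theorem \ref{t3}}
Sufficiency is \eqref{walia}. For necessity we drop tildes. Put $\chi=\Char V(\lambda)$, $n_i=\lambda(\alpha_i^\vee)+1$ and $g=\gcd_i(n_i)$. We must show that $g$ is even. We factor in the Laurent polynomial ring $\mathbb Q[Q]$, up to units, and write $\varphi_r$ for the cyclotomic polynomials. Step 1 is related to Rajan's irreducibility theorem \cite{R}; we prove what we need directly.

For $w$ in the Weyl group and a set of nodes $J$, let $\ini_{w,J}$ keep the terms on which $w\sum_{j\notin J}\Lambda_j$ is largest. This operation is multiplicative. It takes $\chi$ to the $w$-translate of the character with highest weight $\lambda$ of the Levi subalgebra of $J$. In particular, on the \emph{edge} $(w,i)$ we obtain
\[
\ini_{w,\{i\}}\chi=\prod_{1<r\mid n_i}\varphi_r(e^{w\alpha_i}).
\]

\emph{Step 1: each irreducible factor of $\chi$ is Weyl invariant, or equals $\varphi_r(e^\alpha)$ with $r\mid g$ and $\alpha$ a root.} Fix $r>1$. If $r\mid n_i$, there is a unique irreducible factor $f(w,i)$ of $\chi$ whose edge $(w,i)$ is divisible by $\varphi_r(e^{w\alpha_i})$. Every irreducible factor arises in this way for some $r$. Uniqueness gives $uf(w,i)=f(uw,i)$ and $f(ws_i,i)=f(w,i)$. So every factor is invariant under the reflection along each edge of its Newton polytope.

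If $r\mid g$, then $\varphi_r(e^{w\alpha_i})$ divides $\chi$ by Weyl's formula, and it equals $f(w,i)$. Suppose that $r\nmid g$. The faces of rank two give three rules.
\begin{enumerate}
\item If $j\ne i$ is not adjacent to $i$, then $f(ws_j,i)=f(w,i)$. Indeed, $\varphi_r(e^{w\alpha_i})$ divides the character of that face.
\item If $j$ is adjacent to $i$ and $r\mid n_j$, then $f(w,i)=f(ws_js_i,j)$, for the same reason.
\item If $j$ is adjacent to $i$ and $r\nmid n_j$, then $f(ws_j,i)=f(w,i)$. Here $\varphi_r(e^{w\alpha_i})$ does not divide the opposite edge. So the relevant irreducible factor of the face has two edge directions, and it is invariant under the Weyl group of the face.
\end{enumerate}

Each component of $\{i:r\mid n_i\}$ contains a node $k$ adjacent to some $j$ with $r\nmid n_j$. We claim that $w\mapsto f(w,k)$ is constant. By (1) and (3), it is enough to prove right invariance under $s_l$, where $l$ is adjacent to $k$ and $r\mid n_l$. The nodes $l,k,j$ form a diagram of type $A_3$. The map is right invariant under $s_k$ and $s_j$. By (2) and (1) it is also right invariant under $(s_ls_k)s_j(s_ls_k)^{-1}$. These three reflections generate the Weyl group of $A_3$, which proves the claim. By (2), $f(\cdot,i)$ is constant for every $i$ in the component.

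\emph{Step 2: invariant factors.} Let $\chi=ab$, where $a$ and $b$ are characters of $\lv$-representations of dimension greater than one. The top graded piece of $V(\lambda)$ is irreducible for the simple algebra $[\lv,\lv]$. So we may assume that the top piece of $a$ is one-dimensional. An edge of $\chi$ parallel to a root of $\lv$ is an irreducible $\sll_2$-character, so it belongs entirely to $a$ or entirely to $b$.

Suppose that $a$ has an invariant irreducible factor. The edges $(1,i)$ of $a$ are trivial for $i\ne p$, so this factor is nontrivial on all edges $(w,p)$. Choose $w$ such that $w\alpha_p$ is a root of $\lv$. Then the edge $(w,p)$ belongs entirely to $a$. If $g>1$, then $\varphi_g(e^{w\alpha_p})$ would divide $a$, and hence its top piece. So $g=1$.

By Step 1 we may now normalize $a$ and $b$ to be invariant. Their top terms are $e^\mu$ and $e^\nu$, where $\mu=(n_p-1)\Lambda_p\neq0$ and $\nu=\lambda-\mu\ne0$. Number the path from $p$ to a nearest node in the support of $\nu$ by $1,\dots,k$, and put $\gamma_j=\alpha_1+\cdots+\alpha_j$. The term $e^{\mu-\alpha_1}$ occurs in $a$, and $e^{\nu-\alpha_k}$ occurs in $b$. By invariance, $e^{\mu-\gamma_j}$ occurs in $a$ and $e^{\nu-\gamma_k+\gamma_j}$ occurs in $b$, for $0\le j\le k$. So $\lambda-\gamma_k$ has multiplicity at least $k+1$.

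But this weight space is spanned by applying $f_1,\dots,f_k$, once each, to the highest weight vector. Up to commutation, only $k$ orders can give a nonzero result, because they must work inwards from the two ends of the path. This is a contradiction.

\emph{Step 3: positivity.} Therefore $a=\prod_\alpha a_\alpha(e^{-\alpha})$ up to a monomial, over the positive roots $\alpha$ outside $\lv$. Here $a_\alpha(x)$ divides $(1-x^g)/(1-x)$ and $a_\alpha(0)=1$. Each $a_\alpha$ is an edge of $a$, so its coefficients are $0$ or $1$.

Choose $\alpha$ with $q=a_\alpha\ne1$. We may take $\alpha$ antidominant for $\lv$. By the choice of $p$, it is not orthogonal to all the roots of $\lv$. Its product with the highest root of $\lv$ is at least $-1$, so it is joined to exactly one simple root of $\lv$. Together with that root and a neighbor of it in $\lv$, it spans a subsystem of type $A_3$. The corresponding face of $a$ is a character of $\mathfrak{gl}_3$. So $q(x_1)q(x_2)q(x_3)$ is a nonnegative combination of Schur polynomials.

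Let $k$ be the first exponent missing from $q$. If $k\ge3$, then the part of degree $k$ is
\[
S_{(k)}-(x_1^k+x_2^k+x_3^k)=S_{(k-1,1)}-S_{(k-2,1,1)},
\]
which is impossible. So $k\le2$. If $q$ has a next exponent $c>k$, then $x_1^c$ occurs in the product and $x_1^{c-1}x_2$ does not. Then $S_{(c-1,1)}$ has coefficient $-1$, which is again impossible. Hence $q=1+x$, and $g$ is even. \qed

\end{document}
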